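\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\e{\varepsilon}
\newcommand\Id{{\rm Id}}
\newcommand\cA{\mathcal A}
\newcommand\cQ{\mathcal Q}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\Av{\operatorname{Av}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}[theo]{Assumption}

\begin{document}

\title{The optimal stability time of WKB solutions under partially strong transparency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long WKB solutions of semilinear symmetric hyperbolic systems remain stable when the interaction coefficients are bounded by a power $\alpha\in(0,1]$ of the resonant phases. Lu and Zhang obtained the time $\e^{-\alpha}$, and the time $\e^{-\min\{2\alpha,1\}}$ when every non-transparent interaction involves a constant eigenvalue. We replace these two exponents by $\min\{\frac{2\alpha}{1-\alpha},\frac{8\alpha}{3},1\}$ and $\min\{\frac{2\alpha}{1-\alpha},1\}$. Both new exponents are optimal, for every $\alpha$ and in every space dimension: for any larger exponent there is an example in which the exact solution blows up earlier. The stability proof combines a sublevel set estimate for the three-wave phase with Young integration.
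\end{abstract}

{\bf Keywords}: geometric optics, transparency, WKB solution, optimal lifespan, Young integral.

\tableofcontents

\section{Introduction}

This paper is about the lifespan and the asymptotics, as $\e\to0$, of solutions to
\begin{equation}\label{sys}
\partial_tU+\frac1\e A(\partial_x)U+\frac1{\e^2}A_0U=B(U,U),\qquad U(0)\in H^s(\R^d;\R^N).
\end{equation}
Here $A(\partial_x)=\sum_{j=1}^dA_j\partial_{x_j}$ has real symmetric coefficients, $A_0$ is real and skew-symmetric, and $B$ is a symmetric bilinear map on $\R^N$, extended bilinearly to $\C^N$. We write
$$D=\partial_x/i,\qquad \cA(\xi)=A(\xi)+A_0/i,\qquad B(V)V'=B(V,V').$$
The linear flow $S(t)=\exp(-it\cA(\e D)/\e^2)$ is unitary on $H^s$. For $s>d/2$, problem \eqref{sys} therefore has a unique maximal solution $U\in C([0,T_\e^*);H^s)$, and its norm is unbounded if $T^*_\e<\infty$.

\subsection{Setting and background}

We consider data at distance $O(\e)$ from a WKB solution $U_a$ which has size one and oscillates in time at frequency $\omega/\e^2$. The question is for how long $U-U_a$ remains $O(\e)$. The energy method gives times of order one. To go further, one needs the nonlinearity to vanish at the resonances.

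Joly, M\'etivier and Rauch \cite{JMR} introduced the \emph{strong transparency} condition, in which the interaction coefficients are bounded by the resonant phases. Lu and Zhang \cite{LZ} asked only for a bound by a power $\alpha\le1$ of the phases, and called this \emph{partially strong transparency}. Their main result \cite[Theorem 1.8]{LZ} is stability up to times of order $\e^{-\alpha}$. If every interaction that is not strongly transparent involves a constant eigenvalue, they reach $\e^{-\min\{2\alpha,1\}}$.

Later work has obtained precise long time estimates for particular Klein--Gordon models; see \cite{BLZ,LW,BLZheng,LZheng}. For the general system \eqref{sys}, we know of no improvement on \cite{LZ}. We find the optimal exponent in both cases of that theorem.

\subsection{Assumptions and main results}

The four assumptions below are those of \cite{LZ}, with some requirements removed; see Remark \ref{rem:hyp}.

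\subsubsection{Spectral decomposition}

\begin{ass}\label{A1}
We have $\cA(\xi)=\sum_{j=1}^J\lambda_j(\xi)\Pi_j(\xi)$, where the $\Pi_j(\xi)$ are mutually orthogonal Hermitian projectors with sum $\Id$. The $\Pi_j$ are globally Lipschitz. The $\lambda_j$ are real and of class $C^3$, with bounded derivatives of orders $1$, $2$ and $3$.
\end{ass}

As in \cite{LZ}, the eigenvalues are not required to be separated.

\subsubsection{WKB solutions}

\begin{ass}\label{A2}
Let $s>d/2$ and $\omega\in\R\setminus\{0\}$, and let $\ker(\cA(0)-\omega)$ be spanned by a unit vector $e_1$. For $0<\e<1$ there is a real function $U_a\in C([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s)$ such that
$$\partial_tU_a+\frac i{\e^2}\cA(\e D)U_a=B(U_a,U_a)-\e^2R^\e,\qquad U_a(0)=U(0)-\e\psi^\e,$$
$$U_a=U_0+\e U_r,\qquad U_0=\sum_{p=\pm1}e^{-ip\omega t/\e^2}g_p(t,x)e_p,\qquad g_{-1}=\bar g_1,\quad e_{-1}=\bar e_1.$$
Moreover, uniformly in $t$ and $\e$,
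$$\|g_1\|_{H^{s+1}}+\|\partial_tg_1\|_{H^s}+\|U_r\|_{H^{s+1}}+\|R^\e\|_{H^s}+\|\psi^\e\|_{H^s}\le C_a.$$
\end{ass}

\subsubsection{Partially strong transparency}

The resonant phases are $\phi_{j,j',p}=\lambda_j-\lambda_{j'}-p\omega$, for $1\le j,j'\le J$ and $p=\pm1$.

\begin{ass}\label{A3}
For some $\alpha\in(0,1]$ and $C>0$, and for all $(j,j',p)$,
\begin{equation}\label{transp}
|\Pi_j(\xi)B(e_p)\Pi_{j'}(\xi)|\le C|\phi_{j,j',p}(\xi)|^\alpha,\qquad \xi\in\R^d.
\end{equation}
\end{ass}

The left side of \eqref{transp} is bounded, so the exponent can always be lowered.

\begin{ass}\label{A4}
For each $(j,j',p)$, either \eqref{transp} holds with exponent $1$, or one of $\lambda_j$, $\lambda_{j'}$ is constant.
\end{ass}

\begin{rem}\label{rem:hyp}
In \cite{LZ} it is assumed in addition that $\lambda_j\in S^1$ and $\Pi_j\in S^0$ are classical symbols, that each set $\{\phi_{j,j',p}=0\}$ is compact, that $\inf|\phi_{j,j',p}|>0$ when this set is empty, and that $U_a$ is a finite sum $\sum_{n=0}^3\sum_p\e^ne^{-ip\omega t/\e^2}U_{n,p}(t,x)$. Our stability theorem uses none of this.
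\end{rem}

\subsubsection{Main results}

Define
$$
\gamma_1(\alpha)=\begin{cases}\dfrac{2\alpha}{1-\alpha},&0<\alpha\le\frac14,\\[2mm] \dfrac{8\alpha}3,&\frac14\le\alpha\le\frac38,\\[2mm] 1,&\frac38\le\alpha\le1,\end{cases}
\qquad\qquad
\gamma_2(\alpha)=\begin{cases}\dfrac{2\alpha}{1-\alpha},&0<\alpha\le\frac13,\\[2mm] 1,&\frac13\le\alpha\le1.\end{cases}
$$
Thus $\gamma_1=\min\{\frac{2\alpha}{1-\alpha},\frac{8\alpha}3,1\}$ and $\gamma_2=\min\{\frac{2\alpha}{1-\alpha},1\}$.

\begin{theo}\label{thm:stab}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $\gamma=\gamma_1(\alpha)$. There are $\e_0,T_0,C>0$ such that for $0<\e<\e_0$ we have $T_\e^*>T_0\e^{-\gamma}$ and
\begin{equation}\label{error}
\|U-U_a\|_{L^\infty(0,T_0\e^{-\gamma};H^s)}\le C\e .
\end{equation}
If Assumption \ref{A4} also holds, the same is true with $\gamma=\gamma_2(\alpha)$.
\end{theo}

Neither exponent can be improved, even if one asks only for existence.

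\begin{theo}\label{thm:opt}
Let $d\ge1$, $s>d/2$, $0<\alpha\le1$ and $\gamma=\gamma_1(\alpha)$.
\begin{itemize}
\item[(i)] For every $\gamma'>\gamma$ there are a system \eqref{sys}, a WKB solution and initial data satisfying Assumptions \ref{A1}--\ref{A3}, such that $T_\e^*<\e^{-\gamma'}$ along a sequence $\e\to0$.
\item[(ii)] Suppose that $\alpha$ is rational or that $\gamma=1$. Then there is a system \eqref{sys} with the following property. Whenever $\e^\gamma T_\e\to\infty$, there are a WKB solution and initial data such that Assumptions \ref{A1}--\ref{A3} hold and
$$\limsup_{\e\to0}\ \e^{-1}\|U-U_a\|_{L^\infty(0,T_\e;H^s)}=\infty .$$
The norm is understood to be infinite if $T_\e^*\le T_\e$.
\end{itemize}
Both statements also hold with $\gamma=\gamma_2(\alpha)$ and with Assumption \ref{A4} added. All the examples meet the further requirements of Remark \ref{rem:hyp}, with amplitudes $U_{n,p}$ that are independent of $\e$ and bounded in every Sobolev space.
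\end{theo}

\begin{rem}
We have $\gamma_1(\alpha)>2\alpha$ for $\alpha<1/2$, and $\gamma_1(\alpha)=1$ for $\alpha\ge3/8$. So the first part of Theorem \ref{thm:stab} already contains both parts of \cite[Theorem 1.8]{LZ}, without Assumption \ref{A4}. For $\alpha=1/2$, the time $\e^{-1/2}$ becomes $\e^{-1}$. For $\alpha=1/3$, the times $\e^{-1/3}$ and $\e^{-2/3}$ become $\e^{-8/9}$ and $\e^{-1}$.

Optimality refers to the class defined by the assumptions. A particular system may be stable for longer.
\end{rem}

\subsection{Structure of the paper}

Section \ref{sec:context} compares the method with earlier ones and explains the exponents. Section \ref{sec:tools} contains two elementary estimates. Theorem \ref{thm:stab} is proved in Sections \ref{sec:pert} and \ref{sec:stab}, and Theorem \ref{thm:opt} in Section \ref{sec:ex}.

The constants $C,c>0$ never depend on $\e$. The Fourier transform is normalized by $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

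\section{Transparency conditions and resonances}\label{sec:context}

\subsection{Normal forms and singular localization}

Under strong transparency, one can divide the interaction coefficients by the phases and remove $B(U_0)$ from the linearized equation by a normal form \cite{JMR}. When the coefficients do not vanish at the resonances, WKB solutions can be unstable. A criterion for this, in a different scaling, is due to Lu and Texier \cite{LT} and was extended by Pan \cite{Pan}.

The intermediate exponent $\alpha=1/2$ appears in the work of Colin, Ebrard, Gallice and Texier \cite{CEGT} on Klein--Gordon--wave systems. For general $\alpha$, Lu and Zhang cut out the region $|\phi_{j,j',p}|\le h$, where the coefficients are $O(h^\alpha)$, and apply a normal form outside it. They take $h=\e$ in general, and $h=\e^2$ under Assumption \ref{A4}. The amplitude $g_1$ enters their argument only through its norms.

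\subsection{The three-wave phase}

Assumption \ref{A2} gives more than bounds on $g_1$. Up to an error $O(\e)$, it forces $g_1$ to solve a free dispersive equation (Lemma \ref{lem:G}). We can therefore use the full phase of the interaction between the two modes and $g_1$. This is the viewpoint of the space-time resonance method of Germain, Masmoudi and Shatah \cite{GMS}, whose relation to transparency is discussed by Lannes \cite{Lannes}.

Here is the heuristic behind the exponents. As a function of the frequency $\eta$ of $g_1$, the full phase is close to a quadratic polynomial with constant term $\mu=\phi_{j,j',p}/\e^2$. The interaction coefficient is essentially bounded by $\e^{2\alpha}|\mu|^\alpha$. During a time $T$, the frequencies that matter are those where the phase is $O(1/T)$. In a bounded region, they form a set of measure $O((1+T|\mu|)^{-1/2})$. Since $\hat g_1\in L^2$, the accumulated interaction is at most of order
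$$\e^{2\alpha}|\mu|^\alpha\,T\,(1+T|\mu|)^{-1/4}.$$
This equals $\e^{2\alpha}T^{1-\alpha}$ for $|\mu|\sim1/T$, and $\e^{2\alpha}T^{3/4}$ for $|\mu|\sim1$. These two quantities reach size one at $T=\e^{-2\alpha/(1-\alpha)}$ and $T=\e^{-8\alpha/3}$.

Reducing a bilinear estimate to the measure of a sublevel set is a standard device; see for instance \cite{KPV}. Here it controls only the first Duhamel iterate. However, both powers of $T$ exceed $1/2$ in the relevant range of $\alpha$, so Young's theory \cite{Young,Lyons} then controls the whole evolution. Young integration was applied in this way to dispersive equations by Chouk and Gubinelli \cite{CG}.

\section{Sublevel sets and Young's estimate}\label{sec:tools}

The first lemma is an elementary inequality of Cartan--Remez type.

\begin{lem}\label{lem:sub}
Let $q(\eta)=\mu+v\cdot\eta+Q(\eta)$ be a real polynomial, where $Q$ is a quadratic form with $|Q(\eta)|\le C_Q|\eta|^2$, $C_Q>0$. For all $R,\ell>0$,
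$$\int_{|\eta|\le R}\frac{d\eta}{(1+\ell|q(\eta)|)^2}\le \frac{C_dR^d}{(1+\ell|\mu|)^{\vartheta}}$$
with $\vartheta=1/2$. One can take $\vartheta=1$ if $|\mu|\ge4C_QR^2$, or if $v=0$, or if $|v|\ge4C_QR$.
\end{lem}

\begin{proof}
We may assume $\mu\neq0$. Let $\Sigma_\tau=\{|\eta|\le R:\ |q(\eta)|\le\tau|\mu|\}$. The integral equals $\int_0^\infty2(1+y)^{-3}|\Sigma_{y/(\ell|\mu|)}|\,dy$, and it is at most $C_dR^d$. So it suffices to prove $|\Sigma_\tau|\le C_dR^d\tau^\vartheta$, and only $\tau\le1/4$ needs an argument.

Suppose first that $|v|\ge4C_QR$. On the ball, the derivative of $q$ in the direction $v/|v|$ is at least $|v|/2$. Hence $|\Sigma_\tau|\le C_dR^{d-1}\tau|\mu|/|v|$. If $\Sigma_\tau\ne\emptyset$, then $|\mu|\le2|v|R$, and the claim follows.

In the other cases we use polar coordinates. For a unit vector $\theta$, write
$$f(\sigma)=q(\sigma R\theta)=\mu+v'\sigma+w\sigma^2=\mu(1-z_1\sigma)(1-z_2\sigma),\qquad z_1,z_2\in\C.$$
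We must bound the measure of $\Sigma'=\{\sigma\in[0,1]:|f(\sigma)|\le\tau|\mu|\}$ by $C\tau^\vartheta$. At each point of $\Sigma'$, one factor satisfies $|1-z_k\sigma|\le\tau^{1/2}\le1/2$. Then $|z_k|\ge1/2$ and $|\sigma-1/z_k|\le2\tau^{1/2}$. So $|\Sigma'|\le8\tau^{1/2}$.

Finally, $\sigma f'=f-\mu+w\sigma^2$, and this equals $2(f-\mu)$ when $v=0$. If $v=0$, or if $|\mu|\ge4C_QR^2\ge4|w|$, it follows that $|f'|\ge|\mu|/2$ on $\Sigma'$. As $\Sigma'$ consists of at most two intervals, $|\Sigma'|\le8\tau$.
\end{proof}

The second lemma is the a priori bound for linear Young equations \cite{Young,Lyons}. We include the usual dyadic proof.

\begin{lem}\label{lem:young}
Let $1/2<\theta\le1$. There is $\delta>0$, depending only on $\theta$, with the following property. Let $W(t)$, $0\le t\le T$, be a strongly continuous family of bounded operators on a Banach space, such that
$$\Big\|\int_a^bW(t)\,dt\Big\|\le\delta\Big(\frac{b-a}T\Big)^\theta,\qquad0\le a\le b\le T.$$
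Then every solution of $u'=Wu$ satisfies $\|u(t)\|\le2\|u(t_0)\|$ for $0\le t_0\le t\le T$.
\end{lem}

\begin{proof}
Rescale so that $T=1$. Let $[u]$ be the $\theta$-H\"older seminorm of $u$ on $[t_0,1]$; it is finite because $u$ is $C^1$. Put
$$X(a,b)=\int_a^bW(t)\,dt,\qquad E(a,b)=u(b)-u(a)-X(a,b)u(a).$$
Then $E(a,b)=O((b-a)^2)$, with a constant depending on $W$ and $u$. If $c$ is the midpoint of $[a,b]$, then
$$E(a,b)=E(a,c)+E(c,b)+X(c,b)(u(c)-u(a)).$$
Iterate this identity. The sum of the $2^k$ terms $E$ at depth $k$ tends to zero, so
$$\|E(a,b)\|\le\delta[u]\sum_{k\ge0}2^k\Big(\frac{b-a}{2^{k+1}}\Big)^{2\theta}\le C_\theta\delta[u](b-a)^{2\theta}.$$
Since $\|u(a)\|\le\|u(t_0)\|+[u]$, we obtain $[u]\le\delta\|u(t_0)\|+(1+C_\theta)\delta[u]$. For small $\delta$ this gives $[u]\le\|u(t_0)\|$.
\end{proof}

\section{Perturbed system and interaction representation}\label{sec:pert}

Assumptions \ref{A1}--\ref{A3} are in force in this section and the next.

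\subsection{The equation for the leading amplitude}

Since $\ker(\cA(0)-\omega)$ is a line, there is an index $j_0$ with $\lambda_{j_0}(0)=\omega$ and $\Pi_{j_0}(0)e_1=e_1$. Set
$$\nu_p(\xi)=p\,(\lambda_{j_0}(p\xi)-\omega),\qquad p=\pm1.$$
Note that $\nu_p(0)=0$.

\begin{lem}\label{lem:G}
There are scalar functions $G_1$ and $G_{-1}=\bar G_1$ in $C^1([0,\infty);H^s)$ such that, for all $t\ge0$,
$$\|G_p\|_{H^{s+1}}\le C,\qquad\|G_p-g_p\|_{H^s}\le C\e,\qquad\big\|\partial_tG_p+i\e^{-2}\nu_p(\e D)G_p\big\|_{H^s}\le C\e.$$
\end{lem}

\begin{proof}
Let $t_\e=2\pi\e^2/|\omega|$, and extract the first harmonic by
$$\mathcal Mf(t)=\frac1{t_\e}\int_t^{t+t_\e}e^{i\omega t'/\e^2}f(t')\,dt'.$$
If $\partial_th$ is bounded in $H^s$ and $k\in\mathbb Z$, then $\mathcal M(e^{-ik\omega t/\e^2}h)=\delta_{k1}h+O(\e^2)$ in $H^s$. Hence $V=\mathcal MU_a$ equals $g_1e_1+O(\e)$ in $H^s$. It is also bounded in $H^{s+1}$.

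The term $B(U_0,U_0)$ contains only the harmonics $0$ and $\pm2$. Since $H^s$ is an algebra,
$$\partial_tV+\frac i{\e^2}(\cA(\e D)-\omega)V=\mathcal M\big(B(U_a,U_a)-\e^2R^\e\big)=O(\e)\quad\text{in }H^s.$$
Take $G_1=e_1^*\,\Pi_{j_0}(\e D)V$. The first and third bounds follow at once. The second follows from $|e_1^*\Pi_{j_0}(\e\xi)e_1-1|\le C\e|\xi|$. The case $p=-1$ is obtained by conjugation.
\end{proof}

\subsection{Perturbed system}

The function $\dot U=(U-U_a)/\e$ has initial value $\psi^\e$ and solves
$$\partial_t\dot U+\frac i{\e^2}\cA(\e D)\dot U=2B(U_a)\dot U+\e B(\dot U,\dot U)+\e R^\e.$$
Let $u=S(-t)\dot U$. By Lemma \ref{lem:G},
\begin{equation}\label{equ}
u'=W(t)u+f(t),\qquad\|f(t)\|_{H^s}\le C_1\e(1+\|u(t)\|_{H^s})^2,
\end{equation}
where $W=2\sum_{j,j',p}W_{j,j',p}$ and
$$W_{j,j',p}(t)=e^{-ip\omega t/\e^2}S(-t)\,\Pi_j(\e D)\,G_p(t)B(e_p)\,\Pi_{j'}(\e D)\,S(t).$$
These operators are bounded on $H^s$ and strongly continuous in $t$.

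Fix $(j,j',p)$. Write $\xi'$ for the incoming frequency, $\xi$ for the outgoing frequency, and $\eta=\xi-\xi'$. For a compact interval $I$, the operator $\int_IW_{j,j',p}\,dt$ has the Fourier kernel
$$K_I(\xi,\xi')=b(\xi,\xi')\int_Ie^{it\Omega(\xi,\xi')}a(t,\eta)\,dt,$$
where
\begin{gather*}
b(\xi,\xi')=\Pi_j(\e\xi)B(e_p)\Pi_{j'}(\e\xi'),\qquad a(t,\eta)=e^{it\nu_p(\e\eta)/\e^2}\hat G_p(t,\eta),\\
\Omega(\xi,\xi')=\e^{-2}\big(\lambda_j(\e\xi)-\lambda_{j'}(\e\xi')-p\omega-\nu_p(\e\eta)\big).
\end{gather*}
Lemma \ref{lem:G} says that
\begin{equation}\label{abound}
\|\langle\eta\rangle^{s+1}a(t)\|_{L^2}\le C,\qquad\|\langle\eta\rangle^s\partial_ta(t)\|_{L^2}\le C\e.
\end{equation}
Let $t_0=\min I$, write $a(t)=a(t_0)+\int_{t_0}^t\partial_ta$, and integrate the exponential first. This gives
\begin{equation}\label{Kbound}
|K_I|\le C|b|\,\frac{|I|}{1+|I||\Omega|}\,h_I(\eta),\qquad h_I(\eta):=|a(t_0,\eta)|+\int_I|\partial_ta(t,\eta)|\,dt.
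\end{equation}

\section{Long time stability}\label{sec:stab}

Let $\gamma=\gamma_1(\alpha)$, or $\gamma=\gamma_2(\alpha)$ if Assumption \ref{A4} holds.

\subsection{The interaction estimate}

\begin{prop}\label{prop:key}
For small $\e$, and for every compact interval $I\subset[0,\infty)$ with $\e^\gamma|I|\le1$,
$$\Big\|\int_IW(t)\,dt\Big\|_{H^s\to H^s}\le C_0(\e^\gamma|I|)^{5/8}.$$
\end{prop}

\begin{proof}
Fix $(j,j',p)$ and write $\phi=\phi_{j,j',p}$. After lowering the exponent, this triple satisfies \eqref{transp} with an exponent $\beta$ for which one of the following holds:
\begin{itemize}
\item[(A)] $\beta\le3/8$ and $\gamma\le\gamma_1(\beta)$;
\item[(B)] $\beta\le1/3$, $\gamma\le\gamma_2(\beta)$, and $\lambda_j$ or $\lambda_{j'}$ is constant.
\end{itemize}
Indeed, for $\gamma=\gamma_1(\alpha)$ we use (A) with $\beta=\min\{\alpha,3/8\}$. For $\gamma=\gamma_2(\alpha)$ we use (A) with $\beta=3/8$ if the triple is strongly transparent, and (B) with $\beta=\min\{\alpha,1/3\}$ if it is not.

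Put $\iota=1$ if we are in case (A) with $\beta>1/4$, and $\iota=0$ otherwise. Since $\gamma\le1$, we have
\begin{equation}\label{arith}
(1-\beta)\gamma\le2\beta,\quad\gamma\le3\beta;\qquad\text{if }\iota=1:\quad\tfrac34\gamma\le2\beta,\quad\gamma\le2\beta+\tfrac14.
\end{equation}
As $1-\beta\ge5/8$, it suffices to bound the operator with kernel $K_I$ by a constant times
\begin{equation}\label{goal}
\e^{2\beta}|I|^{1-\beta}+\iota\,\e^{2\beta}|I|^{3/4}+\e^\gamma|I|.
\end{equation}
We split the kernel using a small constant $c_0\in(0,1/2]$, and we assume $\e\le c_0$.

\medskip
\emph{Step 1: the region where $|\eta|>c_0/\e$ or $|\eta|\ge|\xi'|$.} We use the algebra inequality
\begin{equation}\label{alg}
\|\langle\cdot\rangle^s(|h_1|*|h_2|)\|_{L^2}\le C\|\langle\cdot\rangle^sh_1\|_{L^2}\|\langle\cdot\rangle^sh_2\|_{L^2}.
\end{equation}
Wherever $|b|\le C\e|\eta|$, we have $|K_I|\le C\e\int_I|\eta||a|\,dt$. By \eqref{abound} and \eqref{alg}, such a region contributes at most $C\e|I|$. This covers $|\eta|>c_0/\e$. It also covers $|\eta|\ge|\xi'|$ when $\phi(0)=0$, because then $b(0,0)=0$ by \eqref{transp}, and the projectors are Lipschitz.

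Suppose now that $\phi(0)\ne0$ and $|\xi'|\le|\eta|\le c_0/\e$. Then $\e^2\Omega=\phi(0)+O(c_0)$, so $|\Omega|\ge c\e^{-2}$ if $c_0$ is small. Also $\|\langle\eta\rangle^sh_I\|_{L^2}\le C$, since $\e|I|\le1$. By \eqref{Kbound} and \eqref{alg}, this region contributes at most $C\min\{|I|,\e^2\}\le C\e^{2\beta}|I|^{1-\beta}$.

\medskip
In the remaining region we have $\langle\xi\rangle\le2\langle\xi'\rangle$, so an $L^2$ estimate for the kernel $|K_I|$ is enough. Let $R\ge1$ be dyadic, with $\e R\le2c_0$. Let $\mathcal C_R=\{R/2<|\eta|\le R\}$ for $R>1$, and let $\mathcal C_1$ be the unit ball. Denote by $n_R(I)$ the norm on $L^2$ of the operator with kernel $|K_I|\,1_{\mathcal C_R}(\eta)$. We must bound $\sum_Rn_R(I)$.

\medskip
\emph{Step 2: intervals of length $\ell=|I|\le(\e R^3)^{-1}$.} We claim that
\begin{equation}\label{short}
n_R(I)\le CR^{\frac d2-s-1}\big(\e^{2\beta}\ell^{1-\beta}+\iota\,\e^{2\beta}R^{2\beta-\frac12}\ell^{3/4}+\e R\ell\big).
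\end{equation}
By \eqref{abound}, $\|h_I\|_{L^2(\mathcal C_R)}\le C(R^{-s-1}+\e\ell R^{-s})\le CR^{-s-1}$. From \eqref{Kbound} and the Cauchy--Schwarz inequality in $\eta$,
\begin{equation}\label{CS}
n_R(I)\le CR^{-s-1}\sup_\xi\Big(\int_{|\eta|\le R}\frac{\ell^2\,|b(\xi,\xi-\eta)|^2}{(1+\ell|\Omega(\xi,\xi-\eta)|)^2}\,d\eta\Big)^{1/2}.
\end{equation}
Fix $\xi$ and set $\mu=\e^{-2}\phi(\e\xi)$. For $|\eta|\le R$, \eqref{transp} and Taylor's formula give
$$|b(\xi,\xi-\eta)|\le C\e^{2\beta}|\mu|^\beta+C\e R,\qquad\Omega(\xi,\xi-\eta)=q(\eta)+O(\e R^3).$$
Here $q(\eta)=\mu+v\cdot\eta+Q(\eta)$, with $v=\e^{-1}(\nabla\lambda_{j'}(\e\xi)-\nabla\nu_p(0))$. The form $Q$ satisfies $|Q(\eta)|\le C_Q|\eta|^2$ with $C_Q$ independent of $\e$ and $\xi$. Since $\e R^3\ell\le1$, we have $1+\ell|q|\le C(1+\ell|\Omega|)$. By Lemma \ref{lem:sub}, the square root in \eqref{CS} is at most
$$CR^{d/2}\Big(\e^{2\beta}\ell\,|\mu|^\beta(1+\ell|\mu|)^{-\vartheta/2}+\e R\ell\Big).$$
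The first term in the parentheses is at most $\e^{2\beta}\ell^{1-\beta}$ whenever $\beta\le\vartheta/2$.

In case (A), this applies if $\beta\le1/4$. It also applies if $|\mu|\ge4C_QR^2$, since then $\vartheta=1$. Otherwise $\iota=1$ and $|\mu|\le4C_QR^2$, and the term is at most $\e^{2\beta}\ell^{3/4}|\mu|^{\beta-1/4}\le C\e^{2\beta}\ell^{3/4}R^{2\beta-1/2}$.

In case (B), suppose first that $\lambda_{j'}$ is constant. Then $v=-\nabla\nu_p(0)/\e$. So either $v=0$, or $|v|\ge4C_QR$ provided $c_0$ is small. In both cases $\vartheta=1$. If instead $\lambda_j$ is constant, we apply the same argument to the adjoint operator. That is, we fix $\xi'$, put $\mu=\e^{-2}\phi(\e\xi')$, and expand $\Omega(\xi'+\eta,\xi')$ in $\eta$. Again $v=-\nabla\nu_p(0)/\e$. This proves \eqref{short}.

\medskip
\emph{Step 3: longer intervals and summation.} If $|I|>(\e R^3)^{-1}$, divide $I$ into equal intervals of a length $\ell$ with $1/2\le\e R^3\ell\le1$. The quantity $n_R$ is subadditive in the interval. So \eqref{short} gives
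$$n_R(I)\le CR^{\frac d2-s-1}|I|\big((\e R)^{3\beta}+\iota(\e R)^{2\beta+\frac14}+\e R\big)\le CR^{\frac d2-s}\e^\gamma|I|.$$
The last inequality uses $\e R\le1$, \eqref{arith} and $R^\gamma\le R$.

Thus, for short and long intervals alike, $n_R(I)$ is at most $CR^{d/2-s}$ times \eqref{goal}. The sum over dyadic $R$ converges because $s>d/2$.
\end{proof}

\subsection{End of the proof}

Let $T=T_0\e^{-\gamma}$ with $T_0\le1$. By Proposition \ref{prop:key}, for $0\le t_1\le t_2\le T$,
$$\Big\|\int_{t_1}^{t_2}W\,dt\Big\|_{H^s\to H^s}\le C_0T_0^{5/8}\Big(\frac{t_2-t_1}T\Big)^{5/8}.$$
If $T_0$ is small, independently of $\e$, Lemma \ref{lem:young} shows that the forward propagator of $u'=Wu$ has norm at most $2$ on $[0,T]$. We have $\e T\le T_0$. So Duhamel's formula for \eqref{equ} gives
$$\|u(t)\|_{H^s}\le2C_a+2C_1T_0\sup_{t'\le t}(1+\|u(t')\|_{H^s})^2$$
for $t\le T$ and $t<T_\e^*$. Decrease $T_0$ so that $2C_1T_0(2C_a+2)^2<1$. By continuity, $\|u(t)\|_{H^s}<2C_a+1$ for all such $t$. Hence $T^*_\e>T$, and \eqref{error} holds. This proves Theorem \ref{thm:stab}.\qed

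\section{Examples and optimality}\label{sec:ex}

In our examples the WKB solution acts as a pump on a chain of waves, and each wave amplifies the next. We first construct waves with prescribed dispersion relations and a prescribed order of transparency.

\subsection{Prescribed eigenvalues and interaction coefficients}

Call a real symmetric pencil $H(\tau)=F+\tau E$, $\tau\in\R$, \emph{admissible of slope $K\ge0$} if $E^2=K^2\Id$, the spectrum of $F$ is simple, and $H(-\tau)$ is similar to $H(\tau)$ for all $\tau$. The $1\times1$ zero pencil is admissible of slope $0$.

Rellich's theorem \cite[Chapter II, \S6]{Kato} states that a Hermitian matrix depending analytically on one real parameter has analytic eigenvalues and eigenprojectors. So an admissible pencil can be written $H=\sum_a\mu_a\pi_a$, with $\mu_a$ and $\pi_a$ analytic on $\R$ and $\pi_a$ of rank one. Each $\mu_a$ is even, because the numbers $\mu_a(0)$ are distinct. The same theorem, applied to $E+\sigma F$ at $\sigma=0$, shows that $\mu_a(\tau)/\tau$ and $\pi_a(\tau)$ are analytic in $1/\tau$ at $+\infty$ and at $-\infty$. Hence
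$$\mu_a\in S^1,\qquad\pi_a\in S^0,\qquad\mu_a(\tau)=\pm K|\tau|+O(1).$$

\begin{lem}\label{lem:jet}
For each integer $L\ge1$ there is $\tau_*>0$ with the following property. For every real polynomial $\mathcal P$ and every sufficiently large $K$, some admissible pencil of slope $K$ has an eigenvalue $\mu$ which is simple at $\tau_*$ and satisfies $\mu(\tau_*+\zeta)=\mathcal P(\zeta)+O(\zeta^L)$.
\end{lem}

\begin{proof}
We perturb a weighted version of the standard Jordan block for symmetric pencils. Let $f_0,\dots,f_{2L-1}$ be the canonical basis of $\R^{2L}$, and let $c_a=\min\{a,2L-a\}$. For $y\in\R^L$, put
$$E=\sum_{a=0}^{2L-1}f_af_{2L-1-a}^T,\qquad F_y=-\sum_{a=1}^{2L-1}c_af_af_{2L-a}^T+\sum_{a=0}^{L-1}y_a(f_0f_{2a}^T+f_{2a}f_0^T).$$
The matrix ${\rm diag}((-1)^a)$ commutes with $F_y$ and anticommutes with $E$. The eigenvalues of $F_0$ are $0,\pm1,\dots,\pm(L-1),-L$. So $F_y+\tau E$ is admissible of slope $1$ for small $y$. For small $(y,\tau)$, its eigenvalue near $0$ is simple and has the form $\lambda(y,\tau^2)$, with $\lambda$ analytic.

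Let $w(\tau)$ have components $w_a=\tau^a/(c_1\cdots c_a)$, with $w_0=1$. Then $(F_0+\tau E)w=\tau w_{2L-1}f_0=O(\tau^{2L})$. Hence $\lambda(0,\sigma)=O(\sigma^L)$, and $w/|w|+O(\tau^{2L})$ is a unit eigenvector. By first order perturbation theory,
$$\partial_{y_a}\lambda(0,\tau^2)=2w_{2a}/|w|^2+O(\tau^{2L}).$$
This vanishes exactly to order $a$ in $\sigma=\tau^2$. So the map
$$(y,\sigma)\mapsto\big((\partial_\sigma^a\lambda(y,\sigma))_{0\le a<L},\ \sigma\big)$$
fixes the origin and is a local diffeomorphism there.

Fix a small $\tau_*>0$. Then every sufficiently small jet of order $L-1$ at $\tau_*$ is the jet of $\tau\mapsto\lambda(y,\tau^2)$ for some small $y$. Choose $y$ corresponding to the jet of $\mathcal P/K$, and take the pencil $K(F_y+\tau E)$.
\end{proof}

Two such pencils may have other resonances, which we do not control. The next lemma chooses a coupling that is strongly transparent at all of them.

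\begin{lem}\label{lem:M}
Let $H^j=\sum_a\mu^j_a\pi^j_a$, $j=0,1$, be admissible pencils. Let $\mu^j$ be an eigenvalue of $H^j$ which is simple at $\tau_*$, with a real analytic unit eigenvector $v^j$ near $\tau_*$. Suppose that
$$(\mu^1-\mu^0)(\tau_*+\zeta)=-\zeta^m+O(\zeta^{m+1}),$$
and let $k$ be an integer with $1\le k<m$. Then there is a real matrix $M$ such that
\begin{gather}
|\pi_a^1(\tau)M\pi_{a'}^0(\tau)|\le C|\mu^1_a(\tau)-\mu^0_{a'}(\tau)|^{k/m}\quad\text{for all }a,a'\text{ and all }\tau\in\R,\label{M1}\\
v^1(\tau_*+\zeta)^TMv^0(\tau_*+\zeta)=\zeta^k+O(\zeta^{k+1}).\label{M2}
\end{gather}
\end{lem}

\begin{proof}
All functions are evaluated at $\tau=\tau_*+\zeta$. Let $X=v^1(v^0)^T$, so that $H^1X-XH^0=(\mu^1-\mu^0)X=O(\zeta^m)$. Let $\widetilde X$ be the Taylor polynomial of $X$ of degree $m-k-1$. Then $H^1\widetilde X-\widetilde XH^0$ is a polynomial of degree at most $m-k$, and it is $O(\zeta^{m-k})$. So it equals $-\zeta^{m-k}M$ for a constant matrix $M$. For $\zeta\ne0$ we obtain
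$$\pi^1_aM\pi^0_{a'}=-(\mu_a^1-\mu^0_{a'})\,\zeta^{k-m}\,\pi_a^1\widetilde X\pi^0_{a'}.$$
The factor $\zeta^{k-m}\pi_a^1\widetilde X\pi^0_{a'}$ is bounded outside any neighbourhood of $\zeta=0$. It is also bounded near $0$, unless $(a,a')$ is the distinguished pair, because $\pi_a^1X\pi_{a'}^0=0$ for the other pairs. In these cases \eqref{M1} holds with exponent $1$, and hence with exponent $k/m$.

For the distinguished pair near $0$, we have $(v^1)^T\widetilde Xv^0=1+O(\zeta)$. This gives \eqref{M2}, and with it the remaining case of \eqref{M1}.
\end{proof}

To pass to $\R^d$, fix Hermitian Dirac matrices, so that $\Gamma(\xi)=\sum\xi_a\Gamma_a$ satisfies $\Gamma(\xi)^2=|\xi|^2\Id$. Fix also a unit vector $\varsigma$ with $\Gamma_1\varsigma=\varsigma$. For an analytic matrix function $f$ on $\R$, define
$$f[\xi]=\sum_\pm f(\pm|\xi|)\otimes\tfrac12\big(\Id\pm\Gamma(\xi)/|\xi|\big).$$
This is smooth at $0$, because $f=\sum f_a\tau^a$ gives $f[\xi]=\sum f_a\otimes\Gamma(\xi)^a$. The operation preserves products, adjoints and symbol classes, and $|f[\xi]|=\max_\pm|f(\pm|\xi|)|$. For an admissible pencil,
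$$H[\xi]=F\otimes\Id+E\otimes\Gamma(\xi)=\sum_a\mu_a(|\xi|)\,\pi_a[\xi].$$
Let $\mathbf u=(1,0,\dots,0)\in\R^d$. For $\tau>0$ we have $f[\tau\mathbf u](v\otimes\varsigma)=f(\tau)v\otimes\varsigma$.

\subsection{Two model systems}

Let $\alpha=k/m$ be rational; the fraction need not be reduced. We apply Lemma \ref{lem:jet} with $L=2m$ to choose pencils $H^0$ and $H^1$. We also fix a number $\chi\in\{0,1\}$ and an exponent $\gamma<1$.

\medskip
\noindent{\bf Model I} ($\alpha<1/3$). Take $\gamma=2\alpha/(1-\alpha)$, $\chi=0$, $H^0=0$ of size $1\times1$, and
$$\mu^1(\tau_*+\zeta)=-\zeta^m+O(\zeta^{2m}).$$

\noindent{\bf Model II} ($\alpha<3/8$). Take $\gamma=8\alpha/3$, $\chi=1$, $m=2l$ with $1/l<(1-\gamma)/2$, and
$$\mu^0(\tau_*+\zeta)=\frac{2\zeta^{l+1}}{l+1}+O(\zeta^{2m}),\qquad\mu^1(\tau_*+\zeta)=\frac{2\zeta^{l+1}}{l+1}-\zeta^{m}+O(\zeta^{2m}).$$

We take the slopes $K_0,K_1$ distinct, and larger than $25$ when they are nonzero. Let $M$ be given by Lemma \ref{lem:M}, and let $\pi^j$ be the projector of $\mu^j$.

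The pump is built from the Klein--Gordon symbol
$$\mathcal K(\xi)=\begin{pmatrix}0&1&\xi^T\\1&0&0\\\xi&0&0\end{pmatrix}.$$
It has the simple eigenvalues $\pm\langle\xi\rangle$ and the eigenvalue $0$, with projectors in $S^0$. Put $\tilde\xi=(\sqrt{1+\chi/9}\,\xi_1,\xi_2,\dots,\xi_d)$ and
$$H^P(\xi)=18\,\mathcal K(\tilde\xi)\otimes\Id-2\,\Id\otimes\mathcal K(3\xi)-16.$$
The eigenvalues of $H^P$ are $18\sigma\langle\tilde\xi\rangle-2\sigma'\langle3\xi\rangle-16$, with $\sigma,\sigma'\in\{0,\pm1\}$, and its projectors are in $S^0$. Only the branch $\sigma=\sigma'=1$ vanishes at $0$. It is simple there, and equals
\begin{equation}\label{nu}
\nu(\xi)=\chi\xi_1^2+O(|\xi|^4).
\end{equation}
Let $\mathsf e$ be a real unit vector spanning $\ker H^P(0)$. Let $v^P(\xi)$ be the smooth eigenvector for $\nu$ with $\mathsf e^Tv^P=1$. This normalization is possible for all $\xi$, since the top eigenvector $(\langle\xi\rangle,1,\xi)$ of $\mathcal K(\xi)$ is never orthogonal to its value at $0$.

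From now on, the superscript $j$ in $H^j,\mu^j,\pi^j,v^j$ is read modulo $2$. Given $n\ge1$ and a large $\omega$, the model system is
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_tP+i\e^{-2}(H^P(\e D)+\omega)P=0,\\
&\partial_tZ_j+i\e^{-2}(H^j[\e D]+\omega_j)Z_j=P_jM_jZ_{j-1},\qquad0\le j\le n,\\
&\partial_tr=r^2+|Z_n|^2 .
\end{aligned}\right.
\end{equation}
Here $Z_{-1}=0$, the scalar $r$ is real, and
$$(\omega_j,P_j,M_j)=\begin{cases}(5\omega,\ \mathsf e^TP,\ M\otimes\Id),&j\text{ odd},\\(4\omega,\ \mathsf e^T\bar P,\ M^T\otimes\Id),&j\text{ even}.\end{cases}$$
The symbols are affine and Hermitian. So, in terms of real and imaginary parts, \eqref{model} has the form \eqref{sys}.

\subsection{Verification of the assumptions}\label{sec:verif}

\emph{Spectral decomposition.} Complexify the real system and use the coordinates $P,\bar P,Z_j,\bar Z_j,r$. Then $\cA$ is block diagonal. A block with symbol $H(\xi)$ has a conjugate block with symbol $-\overline{H(-\xi)}$. So Assumption \ref{A1} holds with classical symbols.

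Each eigenvalue has the form $n_0\omega+\tilde\lambda(\xi)$, where $n_0\in\{0,\pm1,\pm4,\pm5\}$ and $\tilde\lambda$ does not depend on $\omega$. For large $\omega$, the space $\ker(\cA(0)-\omega)$ is therefore the line spanned by $\mathsf e$ in the $P$ block.

\medskip
\emph{Resonance sets.} Up to a bounded function, each $\tilde\lambda$ is one of
$$18\sigma|\tilde\xi|-6\sigma'|\xi|,\qquad\pm K_0|\xi|,\qquad\pm K_1|\xi|.$$
Any two of these are either identical or different at every point of the unit sphere. So a difference $\tilde\lambda-\tilde\lambda'$ is either bounded or tends to infinity in modulus.

A phase has the form $(n_0-n_0'-p)\omega+\tilde\lambda-\tilde\lambda'$. If $n_0-n_0'\ne p$ and $\omega$ is large, its modulus is at least $1$ outside a compact set. If $n_0-n_0'=p$, then $\{n_0,n_0'\}$ is $\pm\{4,5\}$ or $\pm\{0,1\}$. In that case the modulus of the phase tends to infinity or is identically $16$. So the conditions on resonance sets in Remark \ref{rem:hyp} hold.

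\medskip
\emph{Transparency.} The only nonzero blocks of $B(e_1)$ map $Z_{j-1}$ to $Z_j$ for odd $j$, and $\bar Z_{j-1}$ to $\bar Z_j$ for even $j$. They are constant multiples of $M_j$. In both cases the phases are $\mu_a^1(|\xi|)-\mu_{a'}^0(|\xi|)$. The matrix $B(e_{-1})$ is obtained by conjugation. Hence \eqref{M1} gives Assumption \ref{A3}. In Model I the eigenvalues of the even blocks are the constants $\pm4\omega$, so Assumption \ref{A4} holds too.

\medskip
\emph{WKB solution.} Let $\cH$ be the Hilbert space of $L^2$ functions with spectrum in $[-2,2]^d$. Let $v^P_{\le3}$ be the cubic Taylor polynomial of $v^P$ at $0$. For $g\in\cH$, define $U_a$ by
$$P=e^{-i\omega t/\e^2}\,v^P_{\le3}(\e D)\,e^{-it\chi D_1^2}g,\qquad Z_j=0,\qquad r=0.$$
By \eqref{nu}, $(H^P(\xi)-\chi\xi_1^2)v^P_{\le3}(\xi)=O(|\xi|^4)$ near $0$. So the residual is $O(\e^2)$ in every Sobolev space, uniformly in time. Assumption \ref{A2} then holds for all data with
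\begin{equation}\label{data}
P(0)=v^P(\e D)g,\qquad\|(Z_0,\dots,Z_n)(0)\|_{H^s}\le\e,\qquad r(0)=0.
\end{equation}

For these data, the exact solution has $\mathsf e^TP=e^{-i\omega t/\e^2}G$, where $G=e^{-it\nu(\e D)/\e^2}g$. The functions $Y_j=e^{i\omega_jt/\e^2}Z_j$ solve the linear system
\begin{equation}\label{chain}
\partial_tY_j+i\e^{-2}H^j[\e D]Y_j=\begin{cases}G\,M_jY_{j-1},&j\text{ odd},\\\bar G\,M_jY_{j-1},&j\text{ even}.\end{cases}
\end{equation}

\subsection{Amplification}

In this subsection $g$ is allowed to depend on $\e$. We remove this dependence in Section \ref{sec:end}.

\begin{prop}\label{prop:amp}
In either model, let $T=T_\e\le\e^{-(1+\gamma)/2}$, and suppose that $\Theta:=\e^\gamma T\to\infty$. For small $\e$ there are $g^\e\in\cH$ with $\|g^\e\|_{L^2}\to0$, data with $\|Y(0)\|_{H^s}\le\e$, and a point $x_\e$, such that the solution of \eqref{chain} with $g=g^\e$ satisfies
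$$\|Y_n(T)\|_{H^s}\ge c\,\e\,\Theta^{n/3},\qquad\inf_{T-1\le t\le T}|Y_n(t,x_\e)|\ge c\,\e^{s+2}\Theta^{n/3}.$$
\end{prop}

\begin{proof}
\emph{Step 1: choice of frequencies.} Put $\delta=\Theta^{-1/4}$, and set
\begin{align*}
\zeta&=(\delta\e^2/T)^{1/m},&\rho&=1&&\text{in Model I},\\
\zeta&=\e^{1/l},&\rho&=\delta T^{-1/2}&&\text{in Model II}.
\end{align*}
Let $b=\zeta^k$ and $\kappa=\delta\rho^{1/2}$. Then $\kappa bT$ equals $\delta^{1+\alpha}\Theta^{1-\alpha}$ in Model I and $\delta^{3/2}\Theta^{3/4}$ in Model II. In both cases
\begin{equation}\label{gain}
\kappa bT\ge\Theta^{1/3}.
\end{equation}
In particular $bT\to\infty$, so $\e=o(b)$ and $\e=o(\zeta)$. Also $\e\le T^{-3/4}\le\rho\le1$. Define
$$\cQ=[-\rho,\rho]\times[-1,1]^{d-1},\qquad\xi_*=\e^{-1}(\tau_*+\zeta)\mathbf u,\qquad\eta_*=\chi\mathbf u.$$

We claim that there is a real number $\mathcal E=\mathcal E(\e)$ such that
\begin{equation}\label{affine}
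\begin{aligned}
\e^{-2}\mu^0(\e|\xi|)&=\mathcal E+2\chi\xi_1+o(1/T),\\
\e^{-2}\mu^1(\e|\xi|)&=\mathcal E-\chi+2\chi\xi_1+o(1/T),\\
\e^{-2}\nu(\e\eta)&=-\chi+2\chi\eta_1+o(1/T),
\end{aligned}
\end{equation}
uniformly for bounded $\xi-\xi_*$ and for $\eta\in\eta_*+\cQ$. To see this, note that
$$\e|\xi|=\tau_*+\zeta+\e(\xi-\xi_*)_1+O(\e^2).$$
In Model I the three left sides of \eqref{affine} are $0$, $O(\delta/T)$ and $O(\e^2)$, and we take $\mathcal E=0$. In Model II we have $\zeta^l=\e$. Taylor's formula at $\zeta$ gives the first two lines with error $O(\e/\zeta)=O(\e^{1-1/l})$, which is $o(1/T)$ by the choice of $l$. The error in the third line is $(\eta_1-1)^2+O(\e^2)=O(\delta^2/T+\e^2)$.

\medskip
\emph{Step 2: plane waves.} Take $\xi^0\in\xi_*+\cQ$ and $\eta^1,\dots,\eta^n\in\eta_*+\cQ$. All estimates in this step are uniform in these parameters. Put $\theta_0=\e^{-2}\mu^0(\e|\xi^0|)$ and
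$$\xi^j=\xi^{j-1}-(-1)^j\eta^j,\qquad\theta_j=\theta_{j-1}-(-1)^j\e^{-2}\nu(\e\eta^j),\qquad\cL_j=\e^{-2}H^j[\e\xi^j]-\theta_j.$$
By \eqref{affine}, $\theta_j=\e^{-2}\mu^j(\e|\xi^j|)+o(1/T)$. So the Hermitian matrix $\cL_j$ has one eigenvalue of size $o(1/T)$, with projector $\varpi_j=\pi^j[\e\xi^j]$. Its other eigenvalues have modulus at least $c\e^{-2}$, because $\mu^j$ is simple at $\tau_*$.

Let $w_j=v^j(\tau_*+\zeta)\otimes\varsigma$. We have $\varpi_j=\pi^j[\e\xi_*]+O(\e)$ and $\e=o(b)$. So \eqref{M1} and \eqref{M2} give
\begin{equation}\label{link}
|\varpi_jM_j\varpi_{j-1}|\le Cb,\qquad\varpi_jM_j\varpi_{j-1}w_{j-1}=bw_j+o(b).
\end{equation}
Put $y_0=\varpi_0w_0$, so that $\cL_0y_0=0$. For $j\ge1$, put
\begin{equation}\label{contour}
y_j(t)=\frac1{2\pi i}\oint_{|z|=1/T}e^{zt}(z+i\cL_j)^{-1}M_j\cdots(z+i\cL_1)^{-1}M_1y_0\,\frac{dz}z.
\end{equation}
Then $y_j'+i\cL_jy_j=M_jy_{j-1}$. At $t=0$ we can enlarge the contour to $|z|=c'\e^{-2}$, with $c'$ small, without crossing a pole. There each resolvent is $O(\e^2)$. Hence $|y_j(0)|\le C$ for all $j$.

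On the circle $|z|=1/T$,
$$(z+i\cL_j)^{-1}=(1+o(1))z^{-1}\varpi_j+O(\e^2),$$
where the $o(1)$ is a scalar. Call the first summand principal, and expand the product in \eqref{contour} for $j=n$. By \eqref{link}, the term in which all factors are principal equals $(b/z)^n(w_n+o(1))$.

Consider any other term. A principal factor of index $j$ contributes $O(bT)$ if $j=1$, or if the factor of index $j-1$ is also principal. Otherwise we group it with the factor of index $j-1$, and the pair contributes $O(\e^2T)=o(1)$. Any remaining factor is $O(\e^2)$. Since $bT\ge1$, the whole term is $o((bT)^n)$. Therefore
\begin{equation}\label{yn}
y_n(t)=\frac{(bt)^n}{n!}\,w_n+o((bT)^n),\qquad0\le t\le T.
\end{equation}

\medskip
\emph{Step 3: superposition.} Let $\Av$ denote the average over $(\xi^0,\eta^1,\dots,\eta^n)$ in $(\xi_*+\cQ)\times(\eta_*+\cQ)^n$. With a small constant $c_1>0$, define
$$g^\e(x)=\kappa\Av e^{ix\cdot\eta^1},\qquad Y_j(t,x)=c_1\e^{s+1}\rho^{1/2}\kappa^j\Av\big(e^{i(x\cdot\xi^j-t\theta_j)}y_j(t)\big).$$
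Then $g^\e\in\cH$ and $\|g^\e\|_{L^2}=C\delta\to0$. The $Y_j$ solve \eqref{chain} exactly, because $y_{j-1}$, $\xi^{j-1}$ and $\theta_{j-1}$ do not depend on $\eta^j$.

The spectrum of $Y_j$ lies in a translate of $(j+1)\cQ$, on which $c\le\e|\xi|\le C$. Plancherel's theorem in $\xi^0$ and Minkowski's inequality in the other variables give $\|Y(0)\|_{H^s}\le Cc_1\e\le\e$.

Take $x_\e=2\chi T\mathbf u$ and $T-1\le t\le T$. By \eqref{affine}, the phase $x_\e\cdot\xi^n-t\theta_n$ equals $2\chi(T-t)\xi_1^n+o(1)$, up to a term that does not depend on the averaged variables. Its oscillation over these variables is $O(\chi\rho)+o(1)=o(1)$. So \eqref{yn} and \eqref{gain} yield
$$|Y_n(t,x_\e)|\ge c\,\e^{s+1}\rho^{1/2}(\kappa bT)^n\ge c\,\e^{s+1}\rho^{1/2}\Theta^{n/3}.$$
Since $\rho\ge\e$, this proves the second assertion. The first follows because the location of the spectrum gives $|Y_n(T,x_\e)|\le C\rho^{1/2}\e^s\|Y_n(T)\|_{H^s}$.
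\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}\label{sec:end}

Let $\gamma$ be $\gamma_1(\alpha)$ or $\gamma_2(\alpha)$.

\medskip
\emph{The case $\gamma=1$.} Delete the unknowns $Z_j$ from \eqref{model}, and take $\chi=0$. Then $B(e_{\pm1})=0$, and all the assumptions are verified as in Section \ref{sec:verif}. Take $r(0)=\e\psi$, where $\psi\in C_c^\infty$ and $\max\psi=1$. The equation $\partial_tr=r^2$ gives $T_\e^*\le1/\e$. This proves (i) and (ii).

\medskip
\emph{The case $\gamma<1$.} In (i) we may assume that $\alpha$ is rational. Indeed, $\gamma_1$ and $\gamma_2$ are continuous, and Assumption \ref{A3} for a slightly larger exponent implies it for $\alpha$. We use Model II when $\gamma=\gamma_1(\alpha)$ and $\alpha>1/4$, and Model I otherwise. The exponent of the model is then $\gamma$.

For (i), choose $\gamma<\gamma''<\min\{\gamma',(1+\gamma)/2\}$, and choose $n$ with $n(\gamma''-\gamma)>3(s+2)$. Put
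$$T_\e=\e^{-\gamma''},\qquad\mathcal N_\e(Y)=\sup_x\int_0^{T_\e}|Y_n(t,x)|^2\,dt.$$
For (ii), take $n=1$, replace $T_\e$ by $\min\{T_\e,\e^{-(1+\gamma)/2}\}$, and put
$$\mathcal N_\e(Y)=\e^{-1}\|Y_1(T_\e)\|_{H^s}.$$
In both cases $\mathcal N_\e$ is continuous on $C([0,T_\e];H^s)$ and invariant under translations in $x$. It tends to infinity on the solutions of Proposition \ref{prop:amp}.

We use Baire's theorem to obtain a single amplitude $g$. For an integer $a\ge1$, let $\mathcal O_a$ be the set of $g\in\cH$ for which there are $\e<1/a$ and data with $\|Y(0)\|_{H^s}\le\e$ such that the solution of \eqref{chain} has $\mathcal N_\e(Y)>a$. This set is invariant under translations.

Fix $\e$ and $Y(0)$. We claim that weak convergence of a sequence of amplitudes in $\cH$ implies convergence of the solutions in $C([0,T_\e];H^s)$. Indeed, the corresponding functions $G$ and all their $x$-derivatives are uniformly bounded and converge pointwise. So the operators of multiplication by $G(t)$ and $\bar G(t)$ are uniformly bounded on $H^s$ and converge strongly. The claim follows by induction on $j$, from Duhamel's formula and dominated convergence.

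In particular $\mathcal O_a$ is open. To see that it is dense, let $g\in\cH$. Choose $\e<1/a$ so small that the function $g^\e$ of Proposition \ref{prop:amp} has norm as small as we wish, and gives $\mathcal N_\e(Y)>a$. As $|X|\to\infty$, the functions $g^\e+g(\cdot+X)$ converge weakly to $g^\e$. By the claim, they lie in $\mathcal O_a$ for large $|X|$. By translation invariance, $g+g^\e(\cdot-X)\in\mathcal O_a$.

So there is $g\in\bigcap_a\mathcal O_a$. For this $g$ we obtain a strictly decreasing sequence $\e\to0$, and data \eqref{data}, along which $\mathcal N_\e(Y)\to\infty$. For the other values of $\e$ we set $Z_j(0)=0$. The $Z_j$ components of $U_a$ vanish, so (ii) follows.

In case (i), take a small $\e$ in the sequence and suppose that $T_\e^*>T_\e+1$. The last equation of \eqref{model} holds pointwise, and it gives $r(T_\e,x)>1$ at some point $x$. Since $\partial_tr\ge r^2$, the function $r(\cdot,x)$ blows up before $T_\e+1$. This contradicts the embedding $H^s\subset C_b$. Hence $T_\e^*\le\e^{-\gamma''}+1<\e^{-\gamma'}$, and Theorem \ref{thm:opt} is proved.\qed

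\begin{thebibliography}{99}

\bibitem{BLZ} W. Bao, Y. Lu, Z. Zhang, \emph{Convergence rates in the nonrelativistic limit of the cubic Klein--Gordon equation}, arXiv:2304.06920.

\bibitem{BLZheng} W. Bao, Y. Lu, Z. Zheng, \emph{Optimal convergence rates of the Klein--Gordon--Schr\"odinger system in the nonrelativistic limit}, arXiv:2607.28963.

\bibitem{CG} K. Chouk, M. Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015); arXiv:1303.0822.

\bibitem{CEGT} T. Colin, G. Ebrard, G. Gallice, B. Texier, \emph{Justification of the Zakharov model from Klein--Gordon-wave systems}, Comm. Partial Differential Equations 29 (2004), 1365--1401.

\bibitem{GMS} P. Germain, N. Masmoudi, J. Shatah, \emph{Global solutions for 3D quadratic Schr\"odinger equations}, Int. Math. Res. Not. (2009), 414--432.

\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, \emph{Transparent nonlinear geometric optics and Maxwell--Bloch equations}, J. Differential Equations 166 (2000), 175--250.

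\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KPV} C. Kenig, G. Ponce, L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{Lannes} D. Lannes, \emph{Space time resonances [after Germain, Masmoudi, Shatah]}, S\'eminaire Bourbaki 2011/2012, Soc. Math. France, 2013, 355--388.

\bibitem{LW} Z. Lei, Y. Wu, \emph{Non-relativistic limit for the cubic nonlinear Klein--Gordon equations}, arXiv:2309.10235.

\bibitem{LT} Y. Lu, B. Texier, \emph{A stability criterion for high-frequency oscillations}, M\'em. Soc. Math. Fr. 142 (2015); arXiv:1307.4196.

\bibitem{LZ} Y. Lu, Z. Zhang, \emph{Partially strong transparency conditions and a singular localization method in geometric optics}, Arch. Ration. Mech. Anal. 222 (2016), 245--283. Numbering refers to arXiv:1412.7787.

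\bibitem{LZheng} Y. Lu, Z. Zheng, \emph{Uniform-in-time error estimates for the Klein--Gordon--Schr\"odinger system in the nonrelativistic limit regime}, arXiv:2611.20646.

\bibitem{Lyons} T. Lyons, \emph{Differential equations driven by rough signals (I): an extension of an inequality of L. C. Young}, Math. Res. Lett. 1 (1994), 451--464.

\bibitem{Pan} J. Pan, \emph{A note on separation conditions of resonance sets in the instability analysis for high-frequency oscillations in geometric optics}, arXiv:2211.07929.

\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
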